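\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rme}{\mathrm{e}}

\begin{document}

\title{\bf Commuting theta-function Hamiltonians characterise\\ the double-elliptic Seiberg-Witten curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aminov, Braden, Mironov, Morozov and Zotov expressed the Poisson commutativity of the $N$-particle theta-function Hamiltonians through theta-constant equations. From a perturbative calculation at $N=5$ they conjectured that for $N\ge5$ these equations single out the double-elliptic system and its Calogero-Moser and Ruijsenaars degenerations. We prove this for every family of smooth spectral curves with fixed couplings whose Liouville tori do not split. The genus is arbitrary, and neither an ansatz for the prepotential nor a weak coupling expansion is used. We also reduce the equations to one bilinear equation of Hirota type, from which the four-particle identities follow for every period matrix of genus three.
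\end{abstract}

\section{Introduction}

The low-energy solution of an $\mathcal N=2$ gauge theory \cite{SW} is encoded in the spectral curves of an integrable system \cite{GKMMM}. With an adjoint hypermultiplet one finds the elliptic Calogero-Moser system in four dimensions, the elliptic Ruijsenaars system in five, and the double-elliptic system in six \cite{BMMM,BH}. It was proposed in \cite{BMMM,MM} that the Hamiltonians dual to these systems are ratios of theta functions. For the first two systems the ratios depend only on the particle positions, and therefore commute \cite{Mar}.

One may reverse the question and ask which prepotentials make such ratios commute. After the three-particle study \cite{AMMZ}, this was turned in \cite{ABMMZ} into a linear system for the third derivatives of the prepotential, with theta constants as coefficients. That paper proved that the system is always solvable for $N=3$ and gave evidence for the same at $N=4$. For $N=5$ it solved the leading perturbative constraint as a power series, within an ansatz of pair interactions, and recovered the three known prepotentials. This led to the hypothesis that for $N\ge5$ there are no others.

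Subsequent work carried the series calculations to seven instantons for $N=3$ and studied their modular properties \cite{AMM1,AMM2}; see \cite{MM23} for a review. The commutativity of a different set of double-elliptic Hamiltonians, those of Koroteev and Shakirov, is the subject of the recent papers \cite{Kor,Zot}. To our knowledge the converse problem has been treated in the literature only by series expansions.

In this paper we solve the converse problem for spectral curves, for all $N\ge5$ and at arbitrary coupling. The main case is a genus $N$ curve covering an elliptic curve $N$ times. Such coverings depend on $2N-2$ parameters, while the Ruijsenaars curves depend on $N+1$. We show that commutativity produces a function of pairs of sheets which obeys the addition law of a \emph{constant} Weierstrass cubic. A cuspidal cubic gives the Calogero-Moser curves and a nodal cubic gives the Ruijsenaars curves.

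Section \ref{s:set} states the results. Section \ref{s:bil} gives the bilinear form of the equations and treats $N=4$. In Section \ref{s:curve} the equations are transferred from the Jacobian to the curve. They are solved in Sections \ref{s:ab} and \ref{s:cov}, and in Section \ref{s:fam} we pass from single curves to prepotentials.

\section{The Setting}\label{s:set}

Put $n=N-1$ and $\rme(x)=e^{2\pi ix}$. For an $n\times n$ period matrix $\Omega$ the Hamiltonians are the ratios $\theta_a/\theta_0$, where
\begin{equation}
\theta_a(z)=\theta\begin{bmatrix}0&\dots&0\\ a/N&\dots&a/N\end{bmatrix}(z\,|\,\Omega),\qquad a=0,\dots,N-1 .
\end{equation}
The $\theta_a$ are a basis of sections of a polarization $L$ of type $(1,\dots,1,N)$ on
\[
X=\mathbb C^n/(\Z^n+\Omega\Lambda),\qquad \Lambda=\{m\in\Z^n:\ \textstyle\sum m_i\equiv0 \bmod N\}.
\]
The Poisson bracket is $\{z_r,\Omega_{st}\}=P_{rst}$ with $P$ totally symmetric. If $\Omega_{st}=\partial^2\mathcal F/\partial a^s\partial a^t$, then $P$ is the tensor of third derivatives of $\mathcal F$. By \cite{ABMMZ} the Hamiltonians commute exactly when, for all $a,b,c$,
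\begin{equation}\label{inv}
\sum_{r,s,t}P_{rst}
\begin{vmatrix}
\theta_a&\partial_r\theta_a&\partial_s\partial_t\theta_a\\
\theta_b&\partial_r\theta_b&\partial_s\partial_t\theta_b\\
\theta_c&\partial_r\theta_c&\partial_s\partial_t\theta_c
\end{vmatrix}=0 .
\end{equation}
This condition is unchanged by translations, by a change of basis, and by multiplying all $\theta_a$ by one function.

We call a smooth curve $C$ of genus $g$ a \emph{spectral curve} of $\Omega$ if $X$ is an abelian subvariety of its Jacobian $J$ and the theta divisor $\Theta$ induces the polarization $L$. The complementary subvariety $B\subset J$ has dimension $g-n\ge1$ and is also of type $(1,\dots,1,N)$ \cite[\S12.1]{BL}. Its moduli are the couplings of the theory. Let
\[
\pi:C\to\widehat B=J/X
\]
be the map induced by the Abel map. Then $\pi^*$ is the inclusion of $B=\Pic^0(\widehat B)$ in $J$. We write $K$ for the canonical bundle and $W\subset H^0(K)$ for the differentials pulled back from $\widehat B$.

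The tensor $P$ is a trilinear form on $H^0(K)$ which vanishes when one argument lies in $W$. We say that it is of \emph{residue type} if
\begin{equation}\label{restype}
P(\omega,\omega',\omega'')=\rho(\omega\omega'\omega'')
\end{equation}
for a linear functional $\rho$ on $H^0(K^3)$. This is the shape of the residue formulae of Seiberg-Witten theory \cite{MMM}.

The known curves form three classes \cite{Kr,TV,KZ,BH}. In the first two, $g=N$ and $\pi$ is an $N$-sheeted covering of an elliptic curve $E=\widehat B$ with flat coordinate $y$.
\begin{itemize}
\item[(CM)] \emph{Calogero-Moser.} There is a multivalued function $x$ on $C$ with a single simple pole, at an unramified point. Its additive periods depend only on the image of the cycle in $E$.
\item[(RS)] \emph{Ruijsenaars.} There is a multivalued function $w=e^x$ with one simple zero and one simple pole. Its multipliers depend only on the image of the cycle in $E$.
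\item[(DE)] \emph{Double-elliptic.} Here $g=N+1$, and $\pi$ embeds $C$ in an abelian surface with flat coordinates $x,y$.
\end{itemize}
In each class the Seiberg-Witten differential is proportional to $x\,dy$, and the residue formula reads
\begin{equation}\label{res}
\rho(\varphi)=\kappa\sum_{dy=0}\Res\frac{\varphi}{dx\,dy}.
\end{equation}

\begin{theorem}\label{t1}
Let $N\ge5$, let $C$ be a spectral curve of $\Omega$ of any genus, and let $X$ be simple. A nonzero tensor $P$ of residue type satisfies \eqref{inv} if and only if $C$ belongs to one of the classes (CM), (RS), (DE) and $P$ is given by \eqref{restype} and \eqref{res} for some constant $\kappa$.
\end{theorem}

For a family of curves no assumption on $P$ is needed.

\begin{theorem}\label{t2}
Let $N\ge5$ and let $\mathcal F(a)$ be holomorphic and not quadratic. Suppose that the matrices $\Omega(a)=\partial^2\mathcal F$ have a holomorphic family of spectral curves with constant $B$, and that $X$ is simple for some $a$. If the Hamiltonians $\theta_a/\theta_0$ Poisson commute, then on an open set of moduli the curves belong to one of the classes (CM), (RS), (DE) with constant parameters. Up to additive constants, the $a^r$ are the periods of a constant multiple of $x\,dy$. Thus $\mathcal F$ is the Calogero-Moser, Ruijsenaars or double-elliptic prepotential.
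\end{theorem}

Constancy of $B$ is the assumption of a fixed $\tau$ made in \cite{ABMMZ}. Some condition such as simplicity is needed in the original hypothesis. Indeed, let $X$ contain an elliptic curve of $L$-degree two with tangent vector $\mathbf v$. Then $P=\mathbf v^{\otimes3}$ solves \eqref{inv}, since three sections of a bundle of degree two have zero Wronskian. So two particles with an arbitrary interaction, together with $N-2$ free ones, always give a solution. We make no claim about period matrices that have no smooth spectral curve.

\section{Poisson commutativity as a bilinear problem}\label{s:bil}

Let $P(\partial)=\sum P_{rst}\partial_r\partial_s\partial_t$. We use Hirota's notation $Q(D)f\cdot h=Q(\partial_u)f(z+u)h(z-u)|_{u=0}$. The expressions $\beta_{ab}=P(D)\theta_a\cdot\theta_b$ are antisymmetric and are sections of $L^2$. In the cyclic sum
\begin{equation}\label{cyc}
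\theta_a\beta_{bc}+\theta_b\beta_{ca}+\theta_c\beta_{ab}
\end{equation}
the third derivatives cancel, and what remains is three times the left side of \eqref{inv}. The same sum built from a first order operator $D_{\mathbf v}$ vanishes identically. Hence \eqref{inv} follows from
\begin{equation}\label{hir}
\big(P(D)+D_{\mathbf v}\big)\,\theta_a\cdot\theta_b=0\qquad\text{for some vector $\mathbf v$ and all }a,b .
\end{equation}

\begin{lemma}\label{l:bil}
If the common zeros of the $\theta_a$ have codimension at least three, then \eqref{inv} is equivalent to \eqref{hir}.
\end{lemma}

\begin{proof}
The vanishing of \eqref{cyc} says that $\beta$ is a $2$-cocycle of the Koszul complex of the $\theta_a$. This complex of sheaves is exact in degrees below the codimension of the zero set. So locally $\beta_{ab}=h_a\theta_b-h_b\theta_a$, with $h_a$ unique up to $h_a\to h_a+f\theta_a$. The functions $f$ on overlaps define a class in $H^1(X,\cO)$.

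For $D_{\mathbf v}$ we have $h_a=\partial_{\mathbf v}\theta_a$, and the class is the contraction of $\mathbf v$ with $c_1(L)$. Every class is of this form. After adding a suitable $D_{\mathbf v}$ we therefore have $\beta(f,h)=(Mf)h-f(Mh)$ for an endomorphism $M$ of $H^0(L)$, which is unique if we take it traceless. Hirota operators are equivariant for the theta group, so $M$ commutes with this group. The group acts irreducibly, whence $M=0$.
\end{proof}

Equation \eqref{hir} is linear in theta constants. Take the basis $\theta^{(j)}=\sum\rme(\frac12m\Omega m+m\cdot z)$, the sum being over $\sum m_i\equiv j \bmod N$. For $\sigma\in\Z^n/2\Lambda$ put $\Theta_\sigma(u)=\sum_{k\in\sigma}\rme(\frac14k\Omega k+k\cdot u)$. Multiplying the series gives
\[
\theta^{(i)}(z+u)\,\theta^{(j)}(z-u)=\sum_{\sum\sigma_l\equiv i-j}\Theta_{\sigma+(2j,0,\dots,0)}(z)\,\Theta_\sigma(u).
\]
The $\Theta_\sigma$ are linearly independent. So, after rescaling $\mathbf v$, equation \eqref{hir} is equivalent to
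\begin{equation}\label{lin}
\sum_{k\in\sigma}\big(P(k,k,k)+\mathbf v\cdot k\big)\,\rme\big(\tfrac14k\Omega k\big)=0,\qquad\sigma\in\Z^n/2\Lambda .
\end{equation}
The left side is odd in $\sigma$. The group has $2^nN$ elements, of which $2^n$ satisfy $\sigma=-\sigma$. This leaves $2^{n-1}(N-1)$ equations for $n+\binom{n+2}3$ unknowns.

For $N=3$ there are $4$ equations for $6$ unknowns, and for $N=4$ there are $12$ equations for $13$ unknowns. If a nonzero solution has $P=0$, then all the Hamiltonians are constant along $\mathbf v$ and $\mathbf v^{\otimes3}$ solves \eqref{inv}. Consequently, \emph{for $N=4$ and every $\Omega$ the system \eqref{inv} has a nonzero solution}. This proves the drop in rank observed in \cite[\S5]{ABMMZ}.

\section{From the theta functions to the curve}\label{s:curve}

From now on $N\ge5$ and $C$ is a spectral curve, so $g\ge5$. The classical facts about curves that we use are in \cite{ACGH}.

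Let $\vartheta$ be the canonical (Appell-Humbert) theta function of $J$. The tangent spaces of $X$ and $B$ are orthogonal for the Hermitian form. Hence for $\xi$ tangent to $B$ the functions $z\mapsto\vartheta(z+\xi)$ are sections of one bundle on $X$, which we may take to be $L$. Their span is invariant under the theta group, so it is all of $H^0(L)$. Thus
\begin{equation}\label{dec}
\vartheta(z+\xi)=\sum_a\theta_a(z)\,\phi_a(\xi),
\end{equation}
with bases of theta functions on $X$ and on $B$.

\begin{lemma}\label{l:gen}
For general $\xi\in B$ the following hold.
\begin{enumerate}
\item[(i)] $\xi\notin C-C$.
\item[(ii)] A general $\alpha\in H^0(K\xi)$ has $2g-2$ distinct zeros, and any $g$ of them impose independent conditions on $H^0(K)$.
\item[(iii)] The set $\Theta\cap(\Theta-\xi)$ is irreducible.
\end{enumerate}
Moreover, the common zeros of the $\theta_a$ have codimension at least three.
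\end{lemma}

\begin{proof}
Suppose $B\subset C-C$. If $C$ is not hyperelliptic, the difference map is injective off the diagonal. Then $C\times C$ would contain a curve of genus one or be birational to an abelian surface, which is impossible. If $C$ is hyperelliptic, $C-C$ is a translate of $W_2$, and a tangent direction of $B$ lies on the secant of the rational normal curve given by each divisor of degree two in the translate of $B$. Four points of that curve are independent, so these divisors have a common point. Then $B$ is a translate of $C$, again impossible. This proves (i), which says that $|K\xi|$ has no base points.

Suppose the resulting map to $\mathbb P^{g-2}$ is not birational. Its image has degree at least $g-2$, so the map has degree two. By Riemann-Roch and Clifford's theorem the image has genus one. Both $K$ and $K\xi$ are then pulled back from a bielliptic quotient. There are finitely many such quotients, so $B$ is an elliptic curve of degree two, contrary to $N\ge5$.

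The map is therefore birational, and by the uniform position theorem monodromy permutes the zeros of $\alpha$ arbitrarily. No holomorphic differential vanishes at all of them, so some $g$ of them are independent. Hence any $g$ are, which is (ii). The set in (iii) is the image of the set of pairs of divisors $D,D'$ of degree $g-1$ with $D+D'\in|K\xi|$. This set is finite and flat over $|K\xi|$ with transitive monodromy, so it is irreducible.

Let $Z$ be the set of common zeros. By \eqref{dec}, $Z+B\subset\Theta\cap(\Theta-\xi)$. If $Z$ had codimension at most two, equality would hold for general $\xi$. All general $\Theta-\xi$ would then cut the same divisor on the normal variety $\Theta$. This contradicts the injectivity of $\Pic^0(J)\to\Pic(\Theta)$.
\end{proof}

Now let $P$ be of residue type. If $C$ is not hyperelliptic, $\rho$ is unique by Noether's theorem. If $C$ has a hyperelliptic involution $\iota$, we normalise $\rho$ by $\rho\circ\iota^*=-\rho$. In both cases
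\begin{equation}\label{kill}
\rho\big(W\cdot H^0(K^2)\big)=0 .
\end{equation}
Give $\xi\in B$ a flat structure pulled back from $\widehat B$. For $\alpha\in H^0(K\xi)$ and $\beta\in H^0(K\xi^{-1})$ the Wronskian $[\alpha,\beta]=\alpha'\beta-\alpha\beta'$ is a cubic differential. By \eqref{kill}, the number $\rho[\alpha,\beta]$ does not depend on the flat structure chosen.

Such Wronskians (Gaussian maps) were used by Wahl \cite{Wahl} as obstructions for a curve to lie on a surface. For abelian surfaces and for twists by flat bundles see \cite{CFP,Par}.

\begin{lemma}\label{l:G}
For $P$ of residue type, \eqref{inv} is equivalent to
\begin{equation}\label{G}
\rho[\alpha,\beta]=0\qquad\text{for all }0\ne\xi\in B,\quad\alpha\in H^0(K\xi),\quad\beta\in H^0(K\xi^{-1}).
\end{equation}
The implication from \eqref{G} to \eqref{inv} does not require the normalisation of $\rho$.
\end{lemma}

\begin{proof}
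Let $\zeta$ and $\zeta+\xi$ be smooth points of $\Theta$, representing $K-D$ and $D'$ with $D,D'$ effective. Put
\[
G(u)=\vartheta(\zeta+u)\,\vartheta(\zeta+\xi-u)=G_2(u)+G_3(u)+\cdots .
\]
Let $G^0$ be the same product with $\xi=0$, and let $\omega_D=d\vartheta(\zeta)$, $\omega_{D'}=d\vartheta(\zeta+\xi)$ be the differentials vanishing on $D$, $D'$. By Riemann's vanishing theorem, for $u=\int_q^p$,
\[
\frac{G(u)}{G^0(u)}\,\omega_D(p)\,\omega_D(q)=\alpha(p)\beta(q),
\]
where $\alpha\in H^0(K\xi)$ has divisor $D+D'$ and $\beta\in H^0(K\xi^{-1})$. The multipliers of $G/G^0$ are constant and trivial on the lattice of $X$, as required.

In a local coordinate take $p=t+\epsilon$, $q=t-\epsilon$. Then $u=2\epsilon U+O(\epsilon^3)$, where $U$ is the vector of holomorphic differentials, and $G^0/\omega_D(p)\omega_D(q)=-4\epsilon^2+O(\epsilon^4)$. Hence $\alpha\beta=-G_2(U)$ and $[\alpha,\beta]=-2G_3(U)$. This gives
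\begin{equation}\label{key}
\alpha\beta=\omega_D\,\omega_{D'},\qquad P(\partial)G(0)=-3\rho[\alpha,\beta].
\end{equation}
Write $\zeta=z+\xi_1$ and $\zeta+\xi=z+\xi_2$, and let $f_i=\vartheta(\cdot+\xi_i)\in H^0(L)$. Then $P(\partial)G(0)$ is the value of $P(D)f_1\cdot f_2$ at their common zero $z$.

Assume \eqref{G} and take $z$ general. The divisor of $\vartheta(z+\cdot)$ on $B$ is reduced, and its general points give smooth points of $\Theta$. By \eqref{dec} the corresponding $f_i$ span the hyperplane of sections vanishing at $z$. The antisymmetric form $P(D)f\cdot h\,(z)$ is zero on this hyperplane by \eqref{key}. This is the vanishing of \eqref{cyc}.

Conversely, assume \eqref{inv} and take $\xi$ and $\alpha$ general. By Lemma \ref{l:gen}, each splitting $D+D'$ of the zeros of $\alpha$ gives smooth points of $\Theta$ and a point $z$ at which some $\theta_c$ is nonzero. Then \eqref{cyc} and \eqref{key} give $\rho[\alpha,\beta]=0$ for $\beta=\omega_D\omega_{D'}/\alpha$.

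If $C$ is not hyperelliptic these $\beta$ span $H^0(K\xi^{-1})$. To see this, write the zeros of $\alpha$ as $D_0+p_1+\dots+p_g$, and let $\omega_i\in H^0(K)$ vanish at all $p_j$ with $j\neq i$. The divisor $D_0$ is general, so $|K-D_0|$ is a pencil without base points. By the pencil trick $H^0(K-D_0)\cdot H^0(K)$ has dimension $2g-1$, and so equals $H^0(2K-D_0)$. Any product $\alpha\beta$ is therefore $\sum\eta_i\omega_i$ with $\eta_i\in H^0(K-D_0)$. Evaluation at $p_i$ gives $\eta_i(p_i)=0$, so each term is a multiple of $\omega_D\omega_{D'}$ with $D=D_0+p_i$.

If $C$ is hyperelliptic, $\beta$ is proportional to $\iota^*\alpha$. The bilinear form $\rho[\alpha_1,\iota^*\alpha_2]$ then vanishes on the diagonal. It is symmetric because $\rho\circ\iota^*=-\rho$, so it is zero.

In both cases \eqref{G} holds for general $\xi$, and by continuity for all $\xi\ne0$.
\end{proof}

\section{Curves of genus greater than $N$}\label{s:ab}

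Let $\dim B\ge2$. Then $\pi$ is birational onto its image, since the polarization of $B$ is divisible by the degree of $\pi$ and has type $(1,\dots,1,N)$. As $\pi(C)$ generates $\widehat B$, the map
\[
d:C\times C\to\widehat B,\qquad d(p,q)=\pi(p)-\pi(q),
\]
is generically finite onto its image. The products $\alpha(p)\beta(q)$ span the $2$-forms on $C\times C$ with values in $d^*\xi$.

Suppose first that $\dim B\ge3$, and put $\mathcal G=d_*K_{C\times C}$. By the Grauert-Riemenschneider and K\"unneth theorems, $H^i(\mathcal G\otimes\xi)$ with $i>0$ can be nonzero only for $\xi=0$ and $i\le2$. We use the following result of Pareschi and Popa \cite[Prop.~2.13]{PP}: if for each $i>0$ the set $\{\xi:H^i(\mathcal G\otimes\xi)\ne0\}$ has codimension greater than $i$, then the spaces $H^0(\mathcal G\otimes\xi)\otimes\xi^{-1}$, with $\xi$ in any nonempty open set, generate $\mathcal G$. So the forms $\alpha(p)\beta(q)$ with $\xi\ne0$ generate the stalk $\mathcal G_0$.

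For a form $G(t,t')\,dt\,dt'$ in this stalk put
\[
\ell(G)=\rho\big((\partial_t-\partial_{t'})G|_{t=t'}\big).
\]
By \eqref{kill}, $\ell(fG)=f(0)\ell(G)$ for functions $f$ on $\widehat B$. Hence \eqref{G} gives $\ell=0$.

On the other hand, the diagonal is a connected component of $d^{-1}(0)$. The graded pieces of $K_{C\times C}$ along it are the bundles $K^m$, $m\ge2$, which have no $H^1$. By the theorem on formal functions, every cubic differential occurs as $(\partial_t-\partial_{t'})G|_{t=t'}$. Therefore $\rho=0$, and \emph{there are no nonzero solutions of residue type in genus greater than $N+1$}.

Now let $\dim B=2$. Under $H_2(\widehat B)\cong H^2(B)$ the class of $\pi(C)$ is $\Theta|_B$, whose square is $2N$. So $\pi(C)$ has arithmetic genus $N+1=g$, the map $\pi$ is an embedding, and $C$ is of class (DE). The pencil $W$ has no base points, and by the pencil trick $W\cdot H^0(K^2)$ is a hyperplane in $H^0(K^3)$. The nonzero functional \eqref{res} vanishes on this hyperplane, so $\rho$ has that form.

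It remains to check \eqref{G} for \eqref{res}. Choose the coordinates so that $dy$ has simple zeros on $C$, and use $x$ as the local parameter there. The trace of $\alpha(p)\beta(q)$ under $d$ is a holomorphic $2$-form on $\widehat B$ with values in $\xi\ne0$, so it is zero. The point $(x,y)=(2\epsilon,0)$ has one preimage $(x_r+\epsilon,x_r-\epsilon)$ near each zero $r$ of $dy$, with $x_r=x(r)+O(\epsilon^2)$, and no others. Thus
\[
0=\sum_r\frac{\alpha(x_r+\epsilon)\,\beta(x_r-\epsilon)}{y'(x_r+\epsilon)-y'(x_r-\epsilon)} .
\]
The term of order $\epsilon^0$ is $\frac12\sum_r\Res\,[\alpha,\beta]/dx\,dy$. This proves Theorem \ref{t1} for $g>N$.

\section{Coverings of an elliptic curve}\label{s:cov}

Now $\pi:C\to E$ has degree $N$ and $g=N$. Its monodromy group is primitive. Indeed, an intermediate curve of genus one would make $\pi^*$ non-injective, and one of higher genus would give a proper abelian subvariety of $X$. By \eqref{kill},
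\begin{equation}
\rho(\varphi)=\sum_{dy=0}\Res\frac{\lambda\,\varphi}{dy},
\end{equation}
where $\lambda$ is a holomorphic vector field near the ramification points, unique modulo $dy$.

\subsection{Kernels}

Over a small disc $U\subset E$ let $p_i$ be the sheets, let $t$ be an injective holomorphic function on $\pi^{-1}(U)$, and write $t_i=t(p_i)$. An array indexed by distinct sheets is \emph{regular} if it comes from evaluating a holomorphic function on a power of $\pi^{-1}(U)$ at these sheets. The remaining sheets may also enter, symmetrically. A \emph{kernel} over $U$ is an array
\begin{equation}\label{ker}
A_{ij}=\frac{f(p_i,p_j)}{t_i-t_j},\qquad f\text{ symmetric and holomorphic},\qquad f(p,p)\,\partial_t\equiv\lambda \bmod dy .
\end{equation}
This notion does not depend on $t$. Any two kernels differ by a regular antisymmetric array. Indeed, if $f(p,p)$ is divisible by $dy/dt$, we can make $f$ vanish on the diagonal by subtracting a symmetric multiple of $(y(p)-y(q))/(t(p)-t(q))$, and this does not change $A$.

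For local differentials $\alpha,\beta$ put $\alpha_i=(\alpha/dy)(p_i)$ and $A(\alpha,\beta)=\sum_{i\ne j}A_{ij}\alpha_i\beta_j$. Then
\begin{equation}\label{resA}
\Res_{y_0}A(\alpha,\beta)\,dy=-\frac12\sum_{\pi(r)=y_0}\Res_r\frac{\lambda\,[\alpha,\beta]}{dy}.
\end{equation}
To see this, apply the residue theorem in $t'$ to $f(t,t')\beta(t')\,dt'/(t-t')(y(t')-y(t))$. The double pole at $t'=t$ shows that $\sum_{j\ne i}A_{ij}\beta_j=h\beta'+\frac12h'\beta$ up to a holomorphic function of $t=t_i$, where $h=f(t,t)/y'(t)$. Multiplying by $\alpha$ and integrating by parts gives \eqref{resA}. In particular the kernels determine $\rho$, and $\rho=0$ if they are regular.

\paragraph{The known curves.} In the classes (CM) and (RS), the graph of $x$ or $w$ lies in a ruled surface $S\to E$. It meets the section at infinity $\sigma$ once, and $\sigma^2=0$, $K_S\equiv-2\sigma$. Its class is $N\sigma$ plus a fibre, which has arithmetic genus $N$. So $C$ is embedded in $S$. Passing to a local affine coordinate on the fibres, we see that
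\begin{equation}\label{std}
A_{ij}=\frac1{x_i-x_j},\qquad\text{respectively}\qquad A_{ij}=\frac12\,\frac{w_i+w_j}{w_i-w_j},
\end{equation}
is a globally defined kernel with $\lambda=1/dx$. Summing \eqref{resA} over $E$ gives \eqref{G}. This recovers the commutativity found in \cite{Mar}.

In the rest of the section we assume \eqref{G} with $\rho\ne0$ and prove the converse.

\begin{lemma}\label{l:glue}
The local kernels can be chosen so that $s_{ijk}=A_{ij}+A_{jk}+A_{ki}$ is globally defined.
\end{lemma}

\begin{proof}
Let $T\subset\pi_*K$ be the bundle of traceless differentials. It is dual to $\pi_*\cO/\cO$. We have $H^1(T\xi)=0$ for all $\xi\in B$, and $H^0(T\xi)=H^0(K\xi)$ for $\xi\ne0$.

The differences of the forms $A(\cdot,\cdot)$ on overlaps define a class $\varepsilon\in H^1(\wedge^2T^*)\subset\mathrm{Ext}^1(T,T^*)$. By \eqref{resA} and Serre duality, the induced map
\[
H^0(T\xi)\to H^1(T^*\xi)=H^0(T\xi^{-1})^*
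\]
is proportional to $\rho[\cdot,\cdot]$, so it vanishes for $\xi\ne0$. These spaces are the fibres of the Fourier-Mukai transforms of $T$ and $T^*[1]$, both of which are vector bundles. Thus the transform of $\varepsilon$ is zero. The transform is an equivalence \cite{Muk}, so $\varepsilon=0$.

Local sections of $\wedge^2T^*$ lift to regular antisymmetric arrays. We may therefore correct the kernels so that their differences vanish on traceless vectors. Such a difference has the form $h_i-h_j$ and does not affect $s$.
\end{proof}

We shall use the following form of Liouville's theorem.

\begin{lemma}\label{l:liou}
All entries of a globally defined regular array are equal to one constant.
\end{lemma}

\begin{proof}
Each entry is a bounded algebraic function on $E$, hence a constant. The array of constants is invariant under monodromy. Taking the limit at a branch point shows that it is also invariant under the transposition of two sheets that merge there. A primitive group and a transposition generate $S_N$.
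\end{proof}

\subsection{A constant Weierstrass cubic}

Put $Y(A)_{ijk}=A_{ij}A_{jk}+A_{jk}A_{ki}+A_{ki}A_{ij}$. As a function of three independent points this is symmetric and has at most simple poles on the diagonals. So it has no poles, and $Y(A)$ is regular. Also
\[
s_{ijk}^2=A_{ij}^2+A_{jk}^2+A_{ki}^2+2Y(A)_{ijk}.
\]
Consider the map $\Sigma:(u_{ij})\mapsto(u_{ij}+u_{jk}+u_{ki})$ on symmetric arrays. For five indices it is the adjacency matrix of the Petersen graph, which is invertible. Hence $\Sigma$ is injective for $N\ge5$.

The component of $s^2$ orthogonal to the image of $\Sigma$ equals that of $2Y(A)$, so it is both global and regular. By Lemma \ref{l:liou} it is a constant array. Constant arrays lie in the image of $\Sigma$, so this component is zero. We obtain a unique global array $u$ with
\begin{equation}\label{FS}
s_{ijk}^2=u_{ij}+u_{jk}+u_{ki},\qquad u_{ij}-A_{ij}^2\ \text{ regular}.
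\end{equation}
This has the form of the Frobenius-Stickelberger identity between $\zeta$ and $\wp$. Relations of this kind describe pointed curves of arithmetic genus one \cite{LP}. We derive what we need directly.

Label one sheet by $0$, and write $s_{ij}=s_{ij0}$, $u_i=u_{i0}$. Then $s_{ijk}=s_{ij}+s_{jk}+s_{ki}$, and \eqref{FS} becomes
\begin{equation}\label{FS0}
u_{ij}=s_{ij}^2-u_i-u_j,\qquad s_{ij}s_{jk}+s_{jk}s_{ki}+s_{ki}s_{ij}=-(u_i+u_j+u_k).
\end{equation}
Eliminating the differences of the $u_i$ with the second relation gives
\[
s_{12}(u_1-u_2)+s_{34}(u_3-u_4)=\sum_{i=1}^4\ \prod_{1\le j\le4,\ j\ne i}s_{ij},
\]
which is symmetric in the four indices. Hence the system $v_i+v_j=s_{ij}(u_i-u_j)$ has a unique solution $v_i=v_{i0}$. Doing this for every choice of the sheet $0$, we obtain a global array $v$ with
\begin{equation}\label{v}
v_{ik}+v_{jk}=s_{ijk}(u_{ik}-u_{jk}).
\end{equation}
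The cyclic sum of \eqref{v} shows that $\Sigma$ annihilates $v_{ij}+v_{ji}$. So $v$ is antisymmetric.

Put $\ell_{ij}(u)=s_{ij}(u-u_i)+v_i$ and
\[
\Phi_{ij}(u)=(u-u_i)(u-u_j)(u-u_{ij})+\ell_{ij}(u)^2=\Phi_{ji}(u).
\]
This cubic is monic, has no term in $u^2$, and takes the value $v_i^2$ at $u_i$. Using $2v_1=s_{12}(u_1-u_2)+s_{13}(u_1-u_3)-s_{23}(u_2-u_3)$ and \eqref{FS0}, we find
\[
\Phi_{12}'(u_1)-\Phi_{13}'(u_1)=-(u_2-u_3)\,(u_1+u_2+u_3+s_{12}s_{23}+s_{23}s_{31}+s_{31}s_{12})=0 .
\]
So all the $\Phi_{ij}$ equal one polynomial $\Phi(u)=u^3+\gamma_2u+\gamma_3$.

The coefficients $\gamma_2,\gamma_3$ are regular. To prove it, let $p_0,\dots,p_4$ in \eqref{ker} be five \emph{independent} points. Since $\Sigma$ is then invertible, the whole construction applies, and $u_{ij}-A_{ij}^2$ is holomorphic. We may compute $v_{10}$ from any two of the auxiliary points $p_2,p_3,p_4$, so its only pole is on $p_1=p_0$. By \eqref{v},
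\begin{equation}\label{vpole}
(t_1-t_0)^2\,(v_{10}+A_{10}^3)\quad\text{is holomorphic}.
\end{equation}
The poles of $\Phi_{12}$ thus lie on the diagonals among $p_0,p_1,p_2$, and those of $\Phi_{34}$ on the diagonals among $p_0,p_3,p_4$. As $\Phi_{12}=\Phi_{34}$, there are none.

By Lemma \ref{l:liou}, $\gamma_2$ and $\gamma_3$ are constants, independent of the sheet $0$. The points $Z_{ij}=(u_{ij},v_{ij})$ therefore lie on one fixed curve
\[
\mathcal E:\quad v^2=u^3+\gamma_2u+\gamma_3 .
\]
By \eqref{v} and the definition of $\Phi_{ij}$, \emph{the points $Z_{ij},Z_{jk},Z_{ki}$ are the intersection of $\mathcal E$, counted with multiplicity, with a line of slope $-s_{ijk}$}.

\subsection{The cubic is singular}

We record two formulae. If $Y(A)=-3u_*$ for all triples, then substitution in \eqref{FS} and \eqref{v} gives
\begin{equation}\label{sing}
u_{ij}=A_{ij}^2-2u_*,\qquad v_{ij}=-A_{ij}(A_{ij}^2-3u_*),\qquad\Phi=(u-u_*)^2(u+2u_*).
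\end{equation}
Next, let $r$ have ramification index $\nu\ge2$, with $y-y_0=t^\nu$ near $r$. If $A_{ij}$ is bounded for one pair of sheets merging at $r$, then $f(r,r)=0$. For all such pairs, and some constant $m$, we then have
\begin{equation}\label{lim}
A_{ij}\longrightarrow m\,\frac{t_i+t_j}{t_i-t_j}\qquad(y\to y_0).
\end{equation}

Suppose that $\mathcal E$ is smooth. In its group law $Z_{ij}=Z_{ik}-Z_{jk}$. The formula $\psi(p_i)=\sum_{k\ne i}Z_{ik}$ defines a map $C\to\mathcal E$ whose sum over each fibre of $\pi$ is zero. If $\psi$ were nonconstant, $\psi^*\mathcal E$ would be an elliptic curve in $X$. So $\psi$ is constant and $NZ_{ij}=\psi(p_i)-\psi(p_j)=0$. Thus all $Z_{ij}$ are constant, and $A$ is bounded by \eqref{FS}.

Let the sheets $i,j$ merge at $r$. If a sheet $k$ did not merge with them, $Z_{ik}$ and $Z_{jk}$ would have the same limit, and $Z_{ij}$ would be the point at infinity. Hence all sheets merge at $r$. The limit \eqref{lim} has $Y=-m^2$, so $\mathcal E$ is singular by \eqref{sing}. This is a contradiction.

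Therefore $\mathcal E$ has a singular point $(u_*,0)$. A line through it meets $\mathcal E$ there at least twice. So the condition ``$i=j$, or $Z_{ij}$ is not identically the singular point'' is an equivalence relation on the sheets. By primitivity it holds for all pairs or for no pair $i\ne j$.

Suppose it holds for none. Then $u_{ij}=u_*$, $s_{ijk}^2=3u_*$, and $A$ is bounded. Take a ramification point $r$. By \eqref{FS} the limit of $A_{ij}^2$ is the same for all pairs merging at $r$. If $\nu\ge4$ this forces $m=0$ in \eqref{lim}, so $u_*=0$. If $\nu\le3$, let the sheets $1,\dots,\nu$ merge in cyclic order and let $k$ be another sheet. Then $s_{12k}$ and $A_{12}$ have the same limit. For $\nu=2$ this limit is zero. For $\nu=3$ the limit of $s_{123}$ is three times as large and has the same square, so it is again zero.

In every case $u_*=0$ and $s=0$. Then $A_{ij}=h_i-h_j$, where $h_i=\frac1N\sum_jA_{ij}$ is bounded and hence holomorphic. So $A$ is regular and $\rho=0$, a contradiction.

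All $Z_{ij}$ are thus smooth points. Let $\tilde A_{ij}=-v_{ij}/(u_{ij}-u_*)$ be their parameters in the parametrisation \eqref{sing} of $\mathcal E$. A line of slope $-s$ meets $\mathcal E$ where $\tilde A^3-s\tilde A^2-3u_*\tilde A+\mathrm{const}=0$. Hence
\[
\tilde A_{ij}+\tilde A_{jk}+\tilde A_{ki}=s_{ijk},\qquad Y(\tilde A)=-3u_* .
\]
By \eqref{FS}, $\tilde A^2-A^2$ is bounded. Where $A_{ij}$ is unbounded we have $f(r,r)\ne0$, and \eqref{vpole} gives $\tilde A_{ij}/A_{ij}\to1$. So $\tilde A-A$ is bounded. As before it has the form $h_i-h_j$ with $h$ holomorphic, and so $\tilde A$ is a kernel.

We have obtained \emph{a globally defined kernel with $Y(A)=-b^2$ and $A_{ij}\not\equiv\pm b$}, where $b^2=3u_*$. It remains to use the condition $g=N$. Below, $\ord$ denotes the order in $y-y_0$, which may be fractional. By the Hurwitz formula,
\begin{equation}\label{hur}
\sum_{y_0\in E}\ \sum_{i\ne j}\ord(t_i-t_j)=2N-2 .
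\end{equation}

\subsection{The cusp: Calogero-Moser curves}

Let $b=0$. Then $A_{ij}^{-1}+A_{jk}^{-1}+A_{ki}^{-1}=0$. So $A_{ij}=1/(x_i-x_j)$, where $x_i=\frac1N\sum_jA_{ij}^{-1}$ defines a meromorphic function on $C$ with zero trace. Put
\[
\delta(y_0)=\sum_{i\ne j}\ord\frac{t_i-t_j}{x_i-x_j}.
\]
Every term is nonnegative by \eqref{ker}. Since $\prod_{i\ne j}(x_i-x_j)$ is an elliptic function, \eqref{hur} gives $\sum\delta=2N-2$.

Let $x$ have a pole over $y_0$. Write $x_i=c_i(y-y_0)^{-\mu}+\cdots$ with $\mu>0$ the largest order of a pole, and let $m$ be the denominator of $\mu$. The $c_i$ sum to zero and are not all zero.

If $m=1$, at least $2N-2$ ordered pairs have $c_i\ne c_j$, and each contributes at least $\mu\ge1$.

If $m\ge2$, the nonzero $c_i$ form $l$ orbits of the $m$-th roots of unity. They number $M=ml$, and each value occurs at most $l$ times. So at least $2M(N-M)+M(M-l)$ ordered pairs have $c_i\ne c_j$, and $\sum\ord(t_i-t_j)$ over these pairs equals $M-l$. As $\mu\ge1/m$,
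\[
\delta(y_0)\ge2l(N-M)+(l+1)(M-l).
\]
The right side is $2N-2$ for $l=1$, at least $3N-6>2N-2$ for $l=2$, and at least $2N$ for $l\ge3$.

So $x$ has poles over exactly one point $y_0$, and all these inequalities are equalities. In particular $\mu=1/m$, and $x_i-x_j$ is bounded whenever $c_i=c_j$.

If $m\ge2$, then $l=1$. The $x_i$ with $c_i=0$ have bounded differences and a single-valued sum of order greater than $-1$, so they are bounded. Then $x$ has a single simple pole on $C$, which is impossible.

Hence $m=1$, and all $c_i$ but one equal a constant $c$. The exceptional sheet is unramified. Subtracting $c\,(\theta_1'/\theta_1)(y-y_0)$ from $x$, with $\theta_1$ the odd Jacobi function of $E$, leaves one simple pole. Thus $C$ is of class (CM) and $A$ is the kernel \eqref{std}.

\subsection{The node: Ruijsenaars curves}

Let $b\ne0$. The relation $Y(A)=-b^2$ says that $R_{ij}=(A_{ij}+b)/(A_{ij}-b)$ satisfies $R_{ij}R_{jk}R_{ki}=1$. Put $R_{ii}=1$ and $w_i=\sum_jR_{ij}h_j$, for a general meromorphic function $h$. This defines a meromorphic function $w$ on $C$ with
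\[
A_{ij}=b\,\frac{w_i+w_j}{w_i-w_j}.
\]
As before, the sum
\[
\delta(y_0)=\sum_{i\ne j}\ord\frac{(t_i-t_j)\,w_i}{w_i-w_j}
\]
has nonnegative terms, and $\sum\delta=2N-2$. For $r$ over $y_0$ let $k_r$ be the order of $w$ at $r$, let $\nu_r$ be the ramification index, and put $\sigma_r=k_r/\nu_r$. The form \eqref{ker} of the kernel imposes two restrictions.

(a) \emph{If $r\ne r'$ and $\sigma_r\ge\sigma_{r'}$, then $\lfloor\sigma_r\rfloor\ge\lceil\sigma_{r'}\rceil$.} Near $(r,r')$ the kernel is holomorphic and $R_{ij}=w_i/w_j$ is bounded, so $R$ is holomorphic too. Hence $t^{k_r}t'^{-k_{r'}}$ belongs to the local ring of the curve $t^{\nu_r}=t'^{\nu_{r'}}=y-y_0$. This ring is free over the power series in $y-y_0$, with basis $t^it'^j$, $0\le i<\nu_r$, $0\le j<\nu_{r'}$. Our monomial is a basis element times $(y-y_0)^{\lfloor\sigma_r\rfloor-\lceil\sigma_{r'}\rceil}$, which proves (a).

(b) \emph{$k_r\equiv0$ or $\pm1 \bmod\nu_r$.} If $k_r\not\equiv0$, then $A_{ij}$ is bounded for some pair merging at $r$. So \eqref{lim} gives
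\[
b\,\frac{1+\eta^{k_r}}{1-\eta^{k_r}}=m\,\frac{1+\eta}{1-\eta}
\]
for all $\nu_r$-th roots of unity $\eta\ne1$. In particular $\eta\mapsto\eta^{k_r}$ permutes these roots. Comparing where the two sides have the largest modulus gives $k_r\equiv\pm1$.

Write $k_r=\nu_rm_r+\epsilon_r$ with $\epsilon_r\in\{0,\pm1\}$, taking $\epsilon_r=0$ when $\nu_r$ divides $k_r$. Assign the integer $d_i=m_r+\epsilon_r$ to one sheet at $r$ and $d_i=m_r$ to the others. Pairs of sheets at $r$ contribute at least $\sum_{i<j}|d_i-d_j|$ to $\delta$; both numbers are $\nu_r-1$ when $\epsilon_r\ne0$. Two sheets at different points $r,r'$ contribute at least $|\sigma_r-\sigma_{r'}|$. By (a), the sum of these numbers equals the corresponding sum of the $|d_i-d_j|$. Therefore
\[
\delta(y_0)\ge\sum_{i<j}|d_i-d_j|=\sum_{h\in\Z}N_h(N-N_h),\qquad N_h=\#\{i:d_i\ge h\}.
\]

Consider all pairs $(y_0,h)$ with $0<N_h<N$. Each contributes at least $N-1$, so there are at most two. The sum of their $N_h$ is congruent modulo $N$ to $\deg\operatorname{div}w=0$, so there is not exactly one. If there were none, $\operatorname{div}w$ would be pulled back from $E$. Since $\pi^*$ is injective, $w$ would then be pulled back too, contrary to $w_i\not\equiv w_j$.

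So there are two, with $N_h=1$ and $N_h=N-1$. This means that $\operatorname{div}w=r_+-r_-+\pi^*D$, with $r_+\ne r_-$ and $\deg D=0$. Dividing $w$ by a ratio of theta functions on $E$ with divisor $D$, we see that $C$ is of class (RS) and that $A$ is a multiple of \eqref{std}. The kernel determines $\rho$, so Theorem \ref{t1} is proved.

\section{The Seiberg-Witten prepotential}\label{s:fam}

We now prove Theorem \ref{t2}. In a suitable basis of rational homology the period matrix of $C$ is block diagonal, with blocks $\Omega(a)$ and a constant matrix. Let $\omega_r=dz_r$, and let $\mathsf k_r\in H^0(K^2)^*$ be the Kodaira-Spencer class of $\partial/\partial a^r$. With a suitable normalisation the variational formula for the periods reads
\begin{equation}\label{rauch}
P(\omega_r,\omega,\omega')=\mathsf k_r(\omega\omega'),\qquad\omega,\omega'\in H^0(K).
\end{equation}

\paragraph{The cubic is of residue type.} Let $I_m$ be the space of forms of degree $m$ vanishing on the canonical image of $C$. We must show that $P(I_3)=0$. By \eqref{rauch}, $P$ vanishes on $I_2\cdot H^0(K)$. For a hyperelliptic curve this space is all of $I_3$. By Petri's theorem the same holds for every other curve, except plane quintics and trigonal curves. After shrinking the base, it remains to treat families consisting entirely of one of these two types.

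For plane quintics $F=0$, the tensor $P$ is a functional on ternary sextics, and $I_3$ maps onto $F$ times the linear forms. The classes $\mathsf k_r$ act by multiplication in the Jacobian ring of $F$, so they annihilate the quartics $\partial_iF$. Hence $P$ annihilates their products with conics. Euler's identity now gives $P(I_3)=0$.

A trigonal canonical curve lies on a scroll whose ideal is generated by $I_2$. If $F$ is the equation of $C$ in the scroll, then $I_3$ restricts to $F\cdot H^0(\mathbb P^1,\cO(g-4))$. Let $H$ be the trigonal pencil and $D$ a general effective divisor of degree $g-4$. At the double point $\zeta=H+D$ of $\Theta$ expand
\[
\vartheta(\zeta+u)=\vartheta_2(u)+\vartheta_3(u)+\cdots .
\]
Since $\vartheta(\zeta+p-q)\equiv0$, we have $\vartheta_2\in I_2$ and $\vartheta_3\in I_3$.

Take a general $\xi\in B$. If both $H+\xi$ and $H-\xi$ were effective, their sum would lie in $|2H|=|H|+|H|$. Then $\xi$ would lie in $C-C$, contrary to Lemma \ref{l:gen}. So we may assume $h^0(H+\xi)=0$, and then $\vartheta(\zeta+\xi)\ne0$ for general $D$. By Lemmas \ref{l:bil} and \ref{l:gen}, equation \eqref{hir} applies to $\vartheta(\zeta+u)\vartheta(\zeta+\xi-u)$. As $P$ vanishes on $I_2\cdot H^0(K)$, it gives $P(\vartheta_3)=0$.

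We claim that these cubics span $I_3$ modulo $I_2\cdot H^0(K)$. Move the three points of a reduced fibre of $H$ independently to points $p_i$ lying over $x_i\in\mathbb P^1$, and let $u$ be the resulting shift in $J$. The class $\zeta+u$ is effective, so $\vartheta(\zeta+u)=0$. The class $\zeta-u$ is $2H+D-\sum p_i$. Now $2H+D$ is nonspecial, with sections $s_D,\,xs_D,\,x^2s_D$, where $s_D$ has divisor $D$. By the determinantal description of $\Theta$,
\[
\vartheta(\zeta-u)=\text{unit}\cdot\prod_is_D(p_i)\prod_{i<j}(x_i-x_j).
\]
Since $\vartheta(\zeta+u)-\vartheta(\zeta-u)=2\vartheta_3(u)+\cdots$, the cubic $\vartheta_3$ vanishes on the ruling spanned by this fibre exactly when the fibre meets $D$. So $\vartheta_3$ restricts to $F$ times a nonzero binary form whose zeros are the images of the $g-4$ general points of $D$. Such forms span $H^0(\cO(g-4))$, and $P(I_3)=0$ follows.

\paragraph{The parameters are constant.} Outside a countable union of proper analytic subsets, $X$ is simple and $P\ne0$, so Theorem \ref{t1} applies. Its conclusion is an analytic condition on $a$ and on the poles of $dx$. On some open set, therefore, the curves belong to one class and lie in a holomorphic family of ruled or abelian surfaces $S_a$, and \eqref{res} holds with some $\kappa(a)\ne0$.

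By \eqref{rauch}, $\mathsf k_r(\varphi)=\rho(\omega_r\varphi)$ for all quadratic differentials $\varphi$. (In a hyperelliptic family both sides vanish on the $\iota$-odd ones.) Up to a universal factor, this is also the Kodaira-Spencer class of the motion of $C$ inside the \emph{fixed} surface $S$ given by $\delta x\,dy=\kappa\,\omega_r$.

A first order deformation of the pair $(S,C)$ is determined by that of $C$ when $H^1(T_S(-C))=0$. This group vanishes by Kodaira's theorem. Indeed, for an abelian surface $T_S$ is trivial and $C$ is ample. For our ruled surfaces $T_S$ is an extension of $\cO$ by $\cO(-K_S)$, and both $C$ and $C+K_S$ are ample.

The two deformations of the pair thus coincide, and $S_a$ does not vary. In the ruled case, use translations of $y$ to fix the projection of the pole of $x$ or $w$. Absorbing the universal factor in $\kappa$, we get
\[
\frac{\partial}{\partial a^r}(x\,dy)\equiv\kappa(a)\,\omega_r\pmod W .
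\]
The periods $\tilde a^r$ of $x\,dy$ over the $A$-cycles of $X$ therefore satisfy $d\tilde a^r=\kappa\,da^r$. Then $d\kappa\wedge da^r=0$ for every $r$, so $\kappa$ is constant. The $a^r$ are thus the flat moduli of the Seiberg-Witten differential $\kappa^{-1}x\,dy$, and $\partial^2\mathcal F$ is the corresponding period matrix. This determines $\mathcal F$ up to terms linear in $a$, and completes the proof of Theorem \ref{t2}.

\end{document}
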